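\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\varepsilon}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sm}{\setminus}

\title{Extremal function for rooted $K_6$ minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $6$-connected graph with $n$ vertices and at least $5n-14$ edges has a $K_6$ minor rooted at any six prescribed vertices. This is best possible for every $n\ge 12$, and it suffices that some subgraph on at least six vertices satisfies the edge bound. We also describe the obstructions at $5n-15$ edges. Dvořák's theorem on rooted $K_5$ minors and the theorem of Thomas and Wollan on $3$-linked graphs follow as corollaries.
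\end{abstract}

\section{Introduction}

Mader~\cite{mader68} determined how many edges force a $K_t$ minor for $t\le 7$. In work on Hadwiger's conjecture~\cite{rst}, one often also needs to control the position of the minor. A \emph{$t$-rooted graph} is a finite simple graph $G$ with a set $X$ of $t$ vertices, called \emph{roots}. A $t$-rooted graph $H$ is a \emph{rooted minor} of $G$ if there are disjoint connected \emph{branch sets} $B_h\subseteq V(G)$ for $h\in V(H)$, such that $B_h$ and $B_{h'}$ are adjacent whenever $hh'\in E(H)$, and the branch set of each root of $H$ contains a root of $G$. All vertices of $K_t$ are regarded as roots.

How many edges force a rooted $K_t$ minor in a $t$-connected graph on $n$ vertices? Wollan~\cite{wollan} gave a linear bound for every $t$, with a large constant. For $t=4$ the answer is $3n-6$, by the structure theorem of Fabila-Monroy and Wood~\cite{fw}. Dvořák~\cite{dvorak} recently showed that for $t=5$ it is $4n-10$. His theorem has since been used to bound the density of graphs excluding $K_7$ minus one or two edges~\cite{cdty,dnr,erginsoy,ks}. For $t=6$, the closest result we know is due to Thomas and Wollan~\cite{tw}: every $6$-connected graph with at least $5n-14$ edges is \emph{$3$-linked}, that is, any three disjoint pairs of vertices can be joined by disjoint paths. A rooted $K_6$ minor provides such paths for all fifteen pairings of the roots.

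Two graphs play a special role. Let $D_2=K_{2,2,2,1,1}$ and $D_3=K_{3,3,1,1,1}$, each rooted at its six non-universal vertices. Both have $5n-15$ edges. Each has $K_6-e$ as a rooted minor for every non-edge $e$ between its roots. Neither has a rooted $K_6$ minor, since too many branch sets would be single roots.

As in~\cite{tw}, $D_2$ extends to large examples. Suppose that the roots induce $K_{2,2,2}$, formed by a cycle $w_1w_2w_3w_4$ and two vertices $a,b$. Consider the following operations.
\begin{itemize}
\item Add a vertex adjacent to $w_1,w_2,w_4,a,b$, and make it a root instead of $w_1$.
\item Add a cycle $x_1x_2x_3x_4$, join $x_i$ to $w_i,w_{i+1},a,b$, and make each $x_i$ a root instead of $w_i$.
\end{itemize}
Both add five edges per new vertex and preserve the property that every non-empty set of non-roots has at least six neighbors. Disjoint paths joining the three non-adjacent pairs of new roots would contain such paths for the old roots, and $D_2$ has none. Apply the first operation to $D_2$ exactly $n-12$ times, and then the second one once. The result has $5n-15$ edges and no rooted $K_6$ minor. It is $6$-connected: a cut of size at most five would have to contain four roots and separate the other two, but those are joined by two disjoint paths through non-roots.

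Our main result is that these examples are extremal.

\begin{theorem}\label{thm-main}
Every $6$-connected $6$-rooted graph $G$ with at least $5|V(G)|-14$ edges has $K_6$ as a rooted minor.
\end{theorem}

In particular, every $10$-connected graph has a $K_6$ minor rooted at any six of its vertices. We prove more: the edges may be concentrated in a subgraph, and with one edge fewer $D_2$ and $D_3$ are the only obstructions.

\begin{theorem}\label{thm-sub}
Let $G$ be a $6$-connected $6$-rooted graph with a subgraph $H$ on $h\ge 6$ vertices. If $|E(H)|\ge 5h-14$, then $K_6$ is a rooted minor of $G$. If $|E(H)|\ge 5h-15$, then $K_6$, $D_2$, or $D_3$ is a rooted minor of $G$.
\end{theorem}

\begin{corollary}\label{cor-five}
Let $t\le 5$, and let $G$ be a $t$-connected $t$-rooted graph. If some subgraph of $G$ has $h\ge t$ vertices and at least $(t-1)h-\binom t2$ edges, then $K_t$ is a rooted minor of $G$.
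\end{corollary}

The case $t=5$ and $h=|V(G)|$ is the main theorem of~\cite{dvorak}. We do not recover its refinement to spanning subgraphs of $K_5$~\cite[Theorem~4]{dvorak}. Our proof does not use the results of~\cite{dvorak} or~\cite{tw}; its only external tool is Menger's theorem.

\subsection{Larger cliques}

We leave the exact answer open for $t\ge 7$. One might guess that it is always $(t-1)n+O_t(1)$, but this is false.

\begin{proposition}
There is $\gamma>0$ such that for every large $t$, there are $t$-connected $t$-rooted graphs with arbitrarily large order $n$, at least $\gamma t\sqrt{\log t}\cdot n$ edges, and no rooted $K_t$ minor.
\end{proposition}
\begin{proof}
By adding a universal root when $t$ is odd, we can assume $t=2k$. There are $K_{k-3}$-minor-free graphs of average degree $\Omega(k\sqrt{\log k})$~\cite{vega,kostochka}, and average degree $4d$ forces a $d$-connected subgraph~\cite{mader72}. So some $K_{k-3}$-minor-free graph $B$ is $d$-connected with $d=\Omega(k\sqrt{\log k})$ and $d\ge t$. Glue copies $B_1,\ldots,B_m$ of $B$ into a chain, using pairwise disjoint $k$-sets $S_0,\ldots,S_m$ with $S_{i-1},S_i\subseteq V(B_i)$. Add a perfect matching between $S_0$ and $S_m$, and let $S_0\cup S_m$ be the roots. This graph is $t$-connected and has minimum degree at least $d$.

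Suppose that it has a rooted $K_t$ minor. Call a branch set \emph{left} or \emph{right} according to whether its root is in $S_0$ or $S_m$. Let $i$ be the least index such that two left sets avoid $S_i$. Each right set is adjacent within the chain to one of these two. Hence each right set contains exactly one vertex of $S_i$, and all left sets avoid $S_i$. At least $k-1$ left sets meet $S_{i-1}$. After discarding at most three matched pairs, every left set meets $S_{i-1}$ in exactly one vertex and every right set avoids $S_{i-1}$. The intersections of these sets with $B_i$ form a minor $K_{k-3,k-3}$ minus a perfect matching. This graph has a $K_{k-3}$ minor, a contradiction.
\end{proof}

\section{A stronger statement and an outline}

For a vertex set $Y$, let $N(Y)$ be the set of its neighbors outside $Y$, called its \emph{boundary}, and let $N[Y]=Y\cup N(Y)$. The \emph{excess} of a graph $H$ is
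$$\ex(H)=|E(H)|-5|V(H)|+15.$$
An edge is \emph{thin} if it lies in at most four triangles, and \emph{thick} otherwise. Contracting a thin edge does not decrease the excess. Following Mader~\cite{mader68}, we would like to contract thin edges until some vertex of degree at most nine has a dense neighborhood.

The difficulty is that contractions destroy connectivity. In~\cite{dvorak,tw,wollan}, this is handled by allowing small cuts with a sparse side. We instead require connectivity only between the roots and a dense subgraph, in the spirit of the argument of Robertson and Seymour for large clique minors~\cite{rs13}. The \emph{$1$-target} is $K_6$, and the \emph{$0$-targets} are $K_6$, $D_2$, and $D_3$.

\begin{theorem}\label{thm-plus}
Let $c\in\{0,1\}$, let $G$ be a $6$-rooted graph, and let $H$ be a subgraph of $G$ with at least six vertices and $\ex(H)\ge c$. If every set of non-roots that meets $V(H)$ has at least six neighbors, then some $c$-target is a rooted minor of $G$.
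\end{theorem}

This form lets us take $H$ minimal, so that every vertex set is incident with many edges of $H$. A cut that blocks a contraction must then cut off at least two vertices of $H$, apart from one easy exception. Uncrossing such cuts as in Mader's theory of atoms~\cite{mader88} leaves few possibilities. (Erginsoy~\cite{erginsoy} uses atoms in a related five-rooted problem.) Section~\ref{sec-conn} carries this out. Section~\ref{sec-gadgets} treats cuts that cut off a copy of $D_2$ or $D_3$. Section~\ref{sec-deg} finishes with a degree count, using the study of small neighborhoods in Section~\ref{sec-small}.

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-sub} and Corollary~\ref{cor-five}]
The two theorems are special cases of Theorem~\ref{thm-plus}. For the corollary, add $6-t$ universal roots to $G$ and to the subgraph, whose excess becomes non-negative. We obtain a $0$-target as a rooted minor. If it is $D_2$ or $D_3$, then it contains $K_6-e$ for a non-edge $e$ at the branch set of a universal root, and $G$ supplies $e$. So we have a rooted $K_6$ minor in every case. Delete the branch sets of the new roots.
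\end{proof}

\section{Preliminaries}

Fix $c\in\{0,1\}$. A graph is \emph{critical} if it is minimal, under taking subgraphs, subject to having at least six vertices and excess at least $c$. Its excess is then exactly $c$. The following is immediate.

\begin{observation}\label{obs-crit}
If $H$ is critical, $\emptyset\ne W\subseteq V(H)$, and $|V(H)\sm W|\ge 6$, then more than $5|W|$ edges of $H$ have an end in $W$. In particular, $H=K_6$ or $H$ has minimum degree at least six.
\end{observation}

Suppose that Theorem~\ref{thm-plus} fails. From now on, $G$ is a counterexample with $|V(G)|+|E(G)|$ minimum, and $X$ is its root set. We take $H$ critical and let $K=V(H)$.

A \emph{fragment} is a set of non-roots that meets $K$ and has exactly six neighbors. It is \emph{large} if it contains at least two vertices of $K$. A \emph{linkage to $W$} consists of six disjoint paths from the roots to $W$, each meeting $W$ only in its last vertex. By Menger's theorem, there is a linkage to every subset of $K$ of size at least six, and to the boundary of every fragment. Hence for every fragment $Y$, the graph $G[N[Y]]$ rooted at $N(Y)$ has no $c$-target as a rooted minor.

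\begin{observation}\label{obs-nine}
The graph $H$ has no $K_6$ subgraph, $|K|\ge 9$, and no three vertices of degree six in $H$ form a triangle of $H$.
\end{observation}
\begin{proof}
A linkage to a $K_6$ subgraph gives a rooted $K_6$. If $|K|\le 8$, then the complement of $H$ is a matching with at most three edges, so $H=D_2$ and $c=0$. Consider the ends of a linkage to $K$. Either they are the roots of $D_2$, or they span at most two non-edges, which the other two vertices repair. Both cases give a $0$-target. The last claim follows from Observation~\ref{obs-crit}.
\end{proof}

We use the following standard facts on crossing cuts.

\begin{observation}\label{obs-cross}
Let $Y$ and $Z$ be fragments, and let $A=Y\cap N(Z)$, $B=Z\cap N(Y)$, and $C=N(Y)\cap N(Z)$.
\begin{itemize}
\item[(a)] We have $|A|+|B|+|C|\le 6$, with equality exactly when $Y\cup Z$ is a fragment.
\item[(b)] If $Y\cap Z$ meets $K$, then $Y\cup Z$ and $Y\cap Z$ are fragments, and $N(Y\cap Z)=A\cup B\cup C$.
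\item[(c)] If $Y\sm N[Z]$ meets $K$, then $|A|\ge |B|$. If moreover $|A|=|B|$, then $Y\sm N[Z]$ is a fragment whose boundary contains $A\cup C$.
\end{itemize}
\end{observation}
\begin{proof}
We have $|N(Y\cup Z)|=12-|A|-|B|-|C|$, $N(Y\cap Z)\subseteq A\cup B\cup C$, and $N(Y\sm N[Z])\subseteq A\cup (N(Y)\sm B)$.
\end{proof}

When we \emph{cross $Y$ with $Z$}, the letters $A$, $B$, and $C$ have this meaning, and we use Observation~\ref{obs-cross} without further reference.

\begin{lemma}\label{lem-witness}
Let $uv$ be an edge with a non-root end. If it is thin or has an end outside $K$, then there is a fragment $Z$ with $u,v\in N(Z)$. Moreover, either $Z$ is large, or $N(Z)$ becomes a clique when $uv$ is contracted.
\end{lemma}
\begin{proof}
The image of $H$ in $G/uv$ has excess at least $c$, so it contains a critical graph $H'$. By the minimality of $G$, some set $Z$ of non-roots of $G/uv$ meets $V(H')$ and has at most five neighbors. One of these neighbors is the new vertex, since otherwise $G$ would violate the hypothesis of Theorem~\ref{thm-plus}. Thus $Z$ is a fragment of $G$ with $u,v\in N(Z)$. If $Z$ contains only one vertex of $H'$, then $H'=K_6$ by Observation~\ref{obs-crit}, and the other five vertices of $H'$ form the boundary of $Z$ in $G/uv$.
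\end{proof}

We call such a fragment $Z$ a \emph{witness} for $uv$.

\section{Small neighborhoods}\label{sec-small}

This section is independent of $G$. Let $L$ be a graph with $6+k$ vertices, where $k\in\{1,2,3\}$, and with minimum degree at least five. Let $v$ be an additional vertex adjacent to all of $L$. A set $Z$ of six vertices of $L$ is \emph{bad} if $L+v$ rooted at $Z$ has no rooted $K_6$ minor.

Given $Z$, the vertices of $U=V(L)\sm Z$ are \emph{helpers}, and $F$ is the complement of $L[Z]$. The \emph{degree} of a root means its degree in $F$, and a \emph{leaf} is a root of degree one. A vertex \emph{misses} its non-neighbors in $L$. Every vertex misses at most $k$ others, so
\begin{center}
a root of degree $d$ is adjacent to at least $d$ helpers.
\end{center}
A helper \emph{covers} an edge of $F$ if it is adjacent to both ends. We write $u\to z$ for adding $u$ to the branch set of $z$. Helpers \emph{realize} a subgraph of $F$ if they can be added to the branch sets of its vertices so as to supply all its edges. Note that $v\to z$ supplies all edges of $F$ at $z$.

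\begin{lemma}\label{lem-two}
Let $k\le 2$. If $Z$ is bad, then $F=3K_2$, or $k=2$ and $F=2K_3$. No two bad sets have five vertices in common.
\end{lemma}
\begin{proof}
If $k=1$, then $F$ is a matching and the helper covers each of its edges. So a bad set has $F=3K_2$ and is unique. Let $k=2$, and let $Z$ be bad.

If $F$ has a cycle and $F\ne 2K_3$, then $F$ has a vertex cover of size at most three with two vertices on the cycle. Give these two the helpers, and give $v$ to the third.

Suppose that $F$ is a forest with a vertex of degree two. If it has no perfect matching, then it has a vertex cover of size at most two containing a vertex of degree two. Give this vertex both helpers, and give $v$ to the other one. Otherwise, $F$ consists of a path $z_1z_2z_3z_4$, an edge $z_5z_6$, and possibly $z_4z_5$. If the helpers can be named so that $u_1z_1,u_2z_4\in E(L)$, use $u_1\to z_2$, $u_2\to z_3$, $v\to z_5$. If not, then $z_1$ and $z_4$ miss the same helper $u_2$, and $z_4z_5\notin E(F)$. Use $u_1\to z_2$, $v\to z_3$, $u_2\to z_5$.

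So $F=2K_3$ or $F$ is a matching with at least two edges. If $F$ is a matching with exactly two edges, then neither is covered. Each helper then misses two roots, so the helpers are adjacent and together realize an edge, a contradiction. If $F=3K_2$, then each helper covers an edge, and no two distinct edges are covered by distinct helpers. This forces $\overline L=C_6+K_2$, with $U$ an antipodal pair of the cycle. Distinct antipodal pairs are disjoint. If $F=2K_3$, then $Z$ is determined by $L$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem-three}
If $k=3$ and $Z$ is bad, then one of the following holds.
\begin{itemize}
\item[(P)] The helpers form a triangle, and $F$ has a perfect matching $M$ with this property: if a helper $u$ covers an edge of $M$, then each of the other two edges of $M$ has an end whose only neighbor in $U$ is $u$.
\item[(H)] The graph $F$ is a cycle $z_1\ldots z_6$, and $U=\{u_1,u_2,u_3\}$, where $u_i$ misses $z_i$, $z_{i+3}$, and no other root.
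\end{itemize}
\end{lemma}
\begin{proof}
Two disjoint edges of $F$ are \emph{linkable} if their ends can be joined by two disjoint paths with interiors in $U$. An edge of $F$ whose ends have degree at least two is always covered.

\begin{claim}\label{cl-four}
Let $z_0,z_1$ be distinct roots such that $z_1$ is isolated in $F-z_0$. Then $F'=F-\{z_0,z_1\}$ is a union of disjoint paths and has no two linkable edges.
\end{claim}
\begin{proof}[Proof of claim]
Since we can use $v\to z_0$, the helpers do not realize $F'$. We go through the possibilities for $F'$.
\begin{itemize}
\item If $F'=K_4$, give three of its vertices a helper each. If $F'=K_{1,3}$, give all helpers to the center. If $F'$ is $K_4$ minus an edge $ab$, give a common neighbor of $a$ and $b$ to one vertex of degree three, and the other two helpers to the other.
\item Let $F'$ be a triangle and an isolated vertex. If two helpers cover the same edge, then one of them is adjacent to the third vertex, and they realize the triangle. Otherwise, the three edges are covered by distinct helpers.
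\item Let $F'$ be a triangle $xab$ with a pendant edge $xp$. If a helper covers $ab$ and $p$ is adjacent to another helper, give the first to $a$ and the rest to $x$. So only one helper $u_3$ covers $ab$, the root $p$ misses $u_1$ and $u_2$, and we can assume that $a$ misses $u_2$ and $b$ misses $u_1$. If $u_1u_2\in E(L)$, use $u_1\to a$, $u_2\to b$, $u_3\to x$. Otherwise, $u_1$ is adjacent to $z_0$ and $z_1$, and $F'$ is a component of $F$. Use $u_1\to z_0$, $u_3\to x$, $v\to a$.
\item Let $F'$ be a cycle $a_1a_2a_3a_4$. Some helper $u_3$ misses at most one of its vertices. If it misses $a_3$, say, use $u_3\to a_1$ and $u_1,u_2\to a_3$. If it misses none, the same works after rotating the cycle, unless $u_1$ misses $u_2$ and every $a_i$ misses $u_1$ or $u_2$. In that case $u_1$ is adjacent to $z_0$ and $z_1$, and $F'$ is a component of $F$. Use $u_1\to z_0$, $u_3\to a_1$, $v\to a_3$.
\end{itemize}
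Hence $F'$ is a union of disjoint paths. If it has two linkable edges $a_1a_2$ and $a_3a_4$, we can assume that $F'$ is the path $a_1a_2a_3a_4$. Give the interiors of the two linking paths to $a_2$ and $a_3$, respectively. If this does not supply $a_2a_3$, then each interior is a single helper, and the third helper covers $a_2a_3$.
\end{proof}

\emph{Case 1: $F$ has minimum degree at most one and no perfect matching.}
Suppose that $F$ has a leaf $z_1$, with neighbor $z_0$. By Claim~\ref{cl-four}, all edges of $F-z_0$ share a vertex $x$. If $L[U]$ is connected, use $U\to x$ and $v\to z_0$. Otherwise, some helper $u$ misses both others, and hence at most one root. As $u$ realizes neither $F-z_0$ nor $F-x$, it misses a common neighbor $p$ of $x$ and $z_0$ in $F$. Both other helpers are adjacent to $p$, and one of them, say $u'$, is adjacent to $z_0$. Use $u,u'\to z_0$ and $v\to x$.

If $F$ has no leaf, then it has an isolated vertex and a cycle, and Claim~\ref{cl-four} gives $F=C_5+K_1$. No two edges are linkable, so all five are covered by one helper and by no other. The vertices of the cycle then alternately miss the other two helpers, which is impossible.

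\emph{Case 2: $F$ has a leaf and a perfect matching $M=\{e_1,e_2,e_3\}$.}
Suppose that $e_1$ and $e_2$ are linkable. By Claim~\ref{cl-four}, $e_3$ contains no leaf. So it is covered, and it is linkable with one of the others, say with $e_1$. Then $e_2$ contains no leaf either, and $e_1=z_0z_1$ for a leaf $z_1$. By Claim~\ref{cl-four}, $F-z_1$ consists of a cycle $z_0a_1a_2a_3a_4$, and $a_1a_2$ and $a_3a_4$ are not linkable. Thus they are covered by the same helper $u_1$, each of $u_2,u_3$ misses an end of both, and $u_2$ misses $u_3$. It follows that $u_2$ and $u_3$ cover $e_1$. Use $u_2,u_3\to z_0$, $u_1\to a_2$, $v\to a_3$.

So no two edges of $M$ are linkable. Let $u_1$ cover $e_1$. Then $u_2$ and $u_3$ each miss an end of $e_2$ and an end of $e_3$. If $u_2u_3\in E(L)$, then each of $e_2,e_3$ has an end missing both, as (P) requires. Otherwise, $u_2$ and $u_3$ both cover $e_1$ and are adjacent to $u_1$. Applying the previous sentence to each of them shows that $u_1$ misses four roots, a contradiction.

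Finally, suppose that two helpers are non-adjacent. Each misses at most two roots, and so covers an edge of $M$. By the property just proved, they cover the same edge, and the third helper misses four roots. Hence $U$ is a triangle and (P) holds.

\emph{Case 3: $F$ has minimum degree at least two.}
Now each root misses at most one helper, and roots of degree three miss none.

Suppose that two roots of degree three are non-adjacent in $F$. Among the other four roots, choose $z_0$ so that the remaining three do not all miss the same helper, and $F$ has no edge between two of them that both have degree two. If at most two roots have degree two, let $z_0$ be one of them, if there is any. Otherwise, the four roots span exactly one edge, and one of its ends will do. Use $v\to z_0$, and match the remaining three roots to adjacent helpers. This supplies all edges.

Otherwise, $F$ is $C_6$ or $2K_3$ with at most one added edge.

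Let $F$ be a cycle $z_1\ldots z_6$ with a chord $z_1z_3$ or $z_1z_4$. Some helper is adjacent to $z_2$, $z_3$, and $z_4$. Give it to $z_3$, give the other two to $z_1$, and use $v\to z_5$.

Let $F$ consist of triangles $T,T'$ and at most one edge between them. A helper that misses at most one vertex of $T'$ can, together with $v$, supply $T'$ and the edge between the triangles. Two helpers realize $T$ if they miss at most one vertex of $T$ in total, or if they are adjacent and each misses at most one vertex of $T$. If some helper misses two vertices of one triangle, call that triangle $T$ and use this helper for $T'$. If not, and two helpers are adjacent, use them for $T$. In the remaining case each helper misses at most one root, and we let $T$ be a triangle with at most one missed vertex.

Let $F$ be a cycle $z_1\ldots z_6$. Suppose that a helper $u_3$ is adjacent to $z_{i-1},z_i,z_{i+1}$. Try $u_3\to z_i$, $u_1,u_2\to z_{i\pm2}$, $v\to z_{i\mp2}$. Since both attempts fail, $u_1$ misses $u_2$, and each of $z_{i\pm2}$ misses $u_1$ or $u_2$. So $u_3$ is adjacent to $z_{i\pm 2}$, and the argument repeats for $i\pm1$. Thus all six roots miss $u_1$ or $u_2$, a contradiction. Hence any three consecutive roots miss three distinct helpers, which is (H).
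\end{proof}

\begin{corollary}\label{cor-isolated}
For $k\le 3$, no two bad sets have five vertices in common.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem-two}, we can assume $k=3$. Suppose that $Z$ and $Z'=(Z\sm\{z\})\cup\{u\}$ are bad. We use primes for the objects associated with $Z'$.

Let $Z$ satisfy (H), with $z=z_1$. No helper misses both $z_2$ and $z_6$, so $Z'$ satisfies (P). As $U'$ is a triangle, $u=u_1$ and $M'=\{z_2z_3,u_1z_4,z_5z_6\}$. One of $u_2,u_3$ is adjacent to $u_1$, by symmetry $u_2$, and it covers $u_1z_4$. But $z_2$ misses $u_2$, and $z_3$ is adjacent to $z_1\in U'$, contrary to (P).

So both sets satisfy (P). Let $U=\{u,p,q\}$ and $M=\{za,a_2b_2,a_3b_3\}$. The root $z$ is adjacent to $p$ and $q$. Since $a$ is not isolated in $F'$, it does not miss all of $z,p,q$, so say $p$ covers $za$. By (P), we can assume that $a_2$ and $a_3$ miss $u$ and $q$. They are then adjacent to $z$ and $p$.

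Symmetrically, one of $p,q$ covers the edge of $M'$ at $u$, and two vertices of $Z\cap Z'$ miss both $z$ and the other one of $p,q$. These two vertices differ from $a_2,a_3$. Since $q$ cannot miss four vertices, they miss $p$, so they are $b_2$ and $b_3$. Hence $M'=\{ua,a_2b_2,a_3b_3\}$, and $q$ covers $ua$. Then $q$ also covers $za$. But $a_2$ is adjacent to $p$ and $b_2$ to $u$, contrary to (P).
\end{proof}

\section{Connectivity}\label{sec-conn}

We return to the minimal counterexample. Our aim is to show that $G=H$ and that all non-roots have degree at least seven. Both proofs reduce to the following lemma.

\begin{lemma}\label{lem-pair}
Let $Y=\{y_1,y_2\}\subseteq K$ be a fragment such that $y_2$ is adjacent to all of $N(Y)$. Then $y_1$ is not in the boundary of any large fragment.
\end{lemma}
\begin{proof}
Let $S=N(Y)$. At least five vertices of $S$ are neighbors of $y_1$ in $H$. Consider a fragment $Z$ with $y_1\in N(Z)$. The vertex $y_1$ has a neighbor outside $N[Z]$, as otherwise $Z\cup\{y_1\}$ would have only five neighbors. So $y_2\notin Z$, the set $Z$ meets $S$, and $y_2\in N(Z)$. Counting the neighbors of $Z\cup Y$ gives $|S\sm N[Z]|\ge 2$. If $Z$ is large, then also $|S\cap Z|\ge 2$, as otherwise $Z\sm S$ would meet $K$ and have at most five neighbors.

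Let $\ZZ$ be the family of large fragments with $y_1$ in their boundary, and suppose that it is non-empty. If $Z\in\ZZ$ and $s\in S\sm N(Z)$ is adjacent to $y_1$, then $s$ has two non-neighbors in $S$, so $y_1s$ is thin. Its witness $Z'$ belongs to $\ZZ$. Indeed, otherwise the only vertex $z$ of $Z'\cap K$ is adjacent to all of $N(Z')$. After contracting $y_1s$, the vertices $z$, $s$, and the three vertices of $N(Z')\sm\{y_1,y_2,s\}$ form a clique in $S$. Contracting $y_2$ to the sixth vertex of $S$ gives a $K_6$ rooted at $S$.

We claim that every minimal $Z\in\ZZ$ is contained in a member of $\ZZ$ with at least four vertices in $S$. Call a vertex of $S$ \emph{tight} if in $H$ it has degree six and is adjacent to $y_1$ and $y_2$. Choose a neighbor $b\in Z\cap S$ of $y_1$, tight if possible.

No fragment $W\subseteq Z$ has $y_1$ and $b$ in its boundary. Indeed, such a fragment is not large, so $W\cap K=\{z\}$, where $z$ is tight and $zb\in E(H)$. Then $b$ is tight as well, and at most $13+7=20$ edges of $H$ meet $\{y_1,y_2,z,b\}$. By Observations~\ref{obs-crit} and~\ref{obs-nine}, $|K|=9$. As $H$ has at least $30$ edges, the other five vertices form a clique and all $13$ edges at $Y$ belong to $H$. So $Y\cup (S\sm\{z,b\})$ induces $K_6$ in $H$, a contradiction.

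Cross $Z$ with a witness $Z'$ for $y_1b$. We have $b\in A$ and $Y\subseteq C$, so $|A|+|B|\le 4$. By the previous paragraph, $Z\cap Z'$ avoids $K$. If $|A|>|B|$, then $Z'\cap K\subseteq B$ and $|B|\le1$, which is impossible. So $|A|\le|B|$, and by the previous paragraph $Z\sm N[Z']$ avoids $K$. Hence $A=Z\cap K$, $|A|=|B|=2$, and $Z\cup Z'\in\ZZ$. Each vertex of $A$ has at least five neighbors in $N(Z)$, so it has a neighbor in $Y$. Thus $A\subseteq S$, and $Z'$ contains two further vertices of $S$. This proves the claim.

It follows that every maximal member of $\ZZ$ has at least four vertices in $S$. Any two maximal members therefore share a vertex of $K$, and so there is just one, say $Z$. Choose a neighbor $s\in S\sm N[Z]$ of $y_1$. The witness for $y_1s$ is contained in $Z$ and has $s$ in its boundary, a contradiction.
\end{proof}

\begin{lemma}\label{lem-spanning}
We have $G=H$.
\end{lemma}
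\begin{proof}
Suppose that there is a vertex $w\notin K$. It is incident with an edge that has a non-root end: $G$ has no isolated non-root by minimality, and every root is a neighbor of $V(G)\sm X$. So $w$ is in the boundary of a fragment, by Lemma~\ref{lem-witness}. Every such fragment $Z$ is large, since $H$ has minimum degree at least six. If $|Z\cap K|=2$, then in $H$ both vertices of $Z\cap K$ have degree six and closed neighborhood $N[Z]\cap K$.

Choose such a fragment $Z_w$ with $|Z_w\cap K|$ minimum, and then with $|Z_w|$ minimum. Let $b\in Z_w$ be a neighbor of $w$, and cross $Z_w$ with a witness $Z'$ for $wb$. Since $w\in C$, we have $|A|+|B|\le 5$. By the choice of $Z_w$, the set $Z_w\cap Z'$ avoids $K$.
\begin{itemize}
\item If $|A|\le|B|$, then $Z_w\sm N[Z']$ avoids $K$ for the same reason. So $Z_w\cap K\subseteq A$, and $|A|\le 2$.
\item If $|A|>|B|$, then $Z'\cap K\subseteq B$ and $|B|\le 2$. So $|Z_w\cap K|=2$, and both these vertices have neighbors in $Z'\cap K$.
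\end{itemize}
In both cases, $Z_w\cap K$ consists of two vertices in the boundary of a large fragment.

Now choose $w\notin K$ with $|Z_w|$ minimum, and suppose that there is $w'\in Z_w\sm K$. If $Z_w\cap Z_{w'}$ meets $K$, it contradicts the choice of $Z_{w'}$. Otherwise, as $H$ has no triangle of vertices of degree six, both $Z_w\sm N[Z_{w'}]$ and $Z_{w'}\sm N[Z_w]$ meet $K$. The former is then a fragment with $w'$ in its boundary, again contradicting the choice of $Z_{w'}$. So $Z_w$ consists of two vertices of $K$. One of them is adjacent to $w$, and hence to all of $N(Z_w)$. This contradicts Lemma~\ref{lem-pair}.

Thus $K=V(G)$, and every non-empty set of non-roots has at least six neighbors. Any critical subgraph of $G$ could now serve as $H$, so all of them are spanning. Suppose that $\ex(G)>c$. Since $\ex(G-v)<c$ for every $v$, the minimum degree of $G$ is at least seven. Hence a minimal fragment $Y$ contains an edge $uv$. By the minimality of $G$, some non-empty set $Z$ of non-roots has at most five neighbors in $G-uv$. Then $Z$ is a fragment of $G$ containing exactly one of $u$ and $v$. So $Y\cap Z$ is a fragment smaller than $Y$, a contradiction.
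\end{proof}

\begin{lemma}\label{lem-seven}
Every non-root has degree at least seven.
\end{lemma}
\begin{proof}
Let $I$ be the set of non-roots of degree six, and suppose that $I\ne\emptyset$. By Observation~\ref{obs-crit}, $G[I]$ is a forest, so some $y\in I$ has at most one neighbor in $I$. Let $\ZZ$ be the family of fragments with $y$ in their boundary. As $N(y)$ is not a clique, some edge at $y$ is thin, and so $\ZZ\ne\emptyset$. For $Z\in\ZZ$, the vertex $y$ has neighbors both in $Z$ and outside $N[Z]$, and the edges to all such neighbors are thin. By Lemma~\ref{lem-pair}, a two-vertex fragment contained in the boundary of a large fragment is a subset of $I$.

We claim that each minimal $Z\in\ZZ$ is contained in a member of $\ZZ$ that contains a neighbor of $y$ in $I$. This is clear if $|Z|=1$. Otherwise, let $b\in Z$ be a neighbor of $y$, and cross $Z$ with a witness $Z'$ for $yb$. We have $|A|+|B|\le 5$, and $Z\cap Z'=\emptyset$ by minimality.
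\begin{itemize}
\item If $|A|\le|B|$, then $Z=A$ by minimality. So $|Z|=2$ and $Z\subseteq I$.
\item If $|A|>|B|=2$, then $Z'=B\subseteq I$ and $Z\cup Z'\in\ZZ$.
\item If $|A|>|B|$ and $|B|\le1$, then $Z'=B=\{z\}$. By Lemma~\ref{lem-witness}, $N(z)\sm\{y,b\}$ is a clique, and it meets $A\subseteq Z$. So $N(z)\subseteq N[Z]$, and $Z\cup\{z\}$ has only five neighbors, which is impossible.
\end{itemize}
This proves the claim. All maximal members of $\ZZ$ thus contain the unique neighbor of $y$ in $I$, so there is just one, say $Z$. A witness for an edge from $y$ to a vertex outside $N[Z]$ cannot be contained in $Z$, a contradiction.
\end{proof}

\section{Gadgets}\label{sec-gadgets}

A \emph{gadget of type $m\in\{2,3\}$} is a fragment $Y$ such that $G[N[Y]]$ rooted at $N(Y)$ is isomorphic to $D_m$. Its boundary induces a complete multipartite graph with \emph{parts} of size $m$. Gadgets can exist only if $c=1$. The fragment $V(G)\sm X$ is not a gadget, since $\ex(G)=c$.

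\begin{observation}\label{obs-gadget}
For every gadget $Y$ and fragment $Z$, either $Y\subseteq Z$ or $Y\cap N[Z]=\emptyset$. In particular, distinct gadgets are disjoint and non-adjacent.
\end{observation}
\begin{proof}
As $Y$ is a clique, it suffices to exclude $y\in Y\cap N(Z)$. Such a vertex has neighbors in $Z$ and outside $N[Z]$. All vertices of $Y$ have the same closed neighborhood, so $Y\subseteq N(Z)$. Counting the neighbors of $Y\cup Z$ gives $|N(Y)\sm N[Z]|\ge|Y|$. But a vertex of $N(Y)\cap Z$ has only $|Y|-1$ non-neighbors in $N(Y)$.
\end{proof}

Fix a smallest fragment $Y^*$ that is not a gadget.

\begin{lemma}\label{lem-atom}
Let $uv$ be an edge with $v\in Y^*$, and let $Z$ be a fragment that is not a gadget, with $u,v\in N(Z)$. Then $Y^*$ is the union of $A=Y^*\cap N(Z)$ and at most two gadgets, each having $A\cup\{u\}$ in its boundary. If $Y^*=A$, then $uv$ is thick.
\end{lemma}
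\begin{proof}
Cross $Y^*$ with $Z$, and note that $u\in A\cup C$. If $|A|>|B|$, then $Z=(Y^*\cap Z)\cup B$ is smaller than $Y^*$. So $|A|\le|B|$. Each of $Y^*\cap Z$ and $Y^*\sm N[Z]$ is therefore empty or a smaller fragment, hence a gadget, with $A\cup C$ in its boundary.

Suppose that $Y^*=A$. Lemmas~\ref{lem-pair} and~\ref{lem-seven} exclude $|A|\le2$. So $|A|=|B|=3$, $C=\emptyset$, and $u\in A$. Then $u$ and $v$ have degree at least seven in the nine-vertex graph $G[N[Y^*]]$, so they have at least five common neighbors.
\end{proof}

For the rest of the paper we work in $R=G[N[Y^*]]$, with root set $X^*=N(Y^*)$. Unless $G$ is mentioned, roots, linkages, and gadgets are those of $R$. We know that $R$ has no rooted $K_6$ minor and that $\ex(R)\le 1$. We also have the following.
\begin{itemize}
\item[(R1)] If $|T|\le 6$ and a component of $R-T$ contains no root, then $T=X^*$, or this component is a gadget with boundary $T$.
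\item[(R2)] Every edge with a non-root end is thick or has both ends in the boundary of one gadget.
\end{itemize}
Indeed, (R1) holds by the choice of $Y^*$. For (R2), take a witness for a thin edge. Apply Observation~\ref{obs-gadget} if it is a gadget, and Lemma~\ref{lem-atom} otherwise.

Let $Y$ be a gadget with boundary $S$. Suppose that $B_s\ni s$, for $s\in S$, are disjoint connected sets in $R-Y$, each containing a root. An edge between $B_s$ and $B_{s'}$, where $s$ and $s'$ are in the same part, is a \emph{jump}. There are no jumps, since $Y$ can supply all other missing edges of a rooted $K_6$.

In a linkage to $S$, we denote the path ending in $s$ by $P_s$, and we call the vertices outside $Y$ and the paths \emph{unused}. The absence of jumps gives:
\begin{itemize}
\item[(R3)] The paths adjacent to a connected set of unused vertices end in a clique of $R[S]$.
\end{itemize}

\begin{lemma}\label{lem-flex}
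Let $Y$ be a gadget with boundary $S$.
\begin{itemize}
\item[(a)] For every $w\notin X^*\cup N[Y]$, some linkage to $S$ avoids $w$.
\item[(b)] For $x\in X^*\sm S$ and $s\in S\sm X^*$, the graph $R-Y-\{x,s\}$ contains five disjoint paths from $X^*\sm\{x\}$ to $S\sm\{s\}$.
\end{itemize}
In both cases, the paths can be chosen to avoid a vertex of every gadget.
\end{lemma}
\begin{proof}
If the paths do not exist, Menger's theorem gives a set $T$ of at most six vertices that separates $Y$ from the roots and contains $w$, or both $x$ and $s$, respectively. Then $T$ is neither $X^*$ nor $S$, contrary to (R1).

Choose the paths with the fewest vertices. A path passing through a gadget then does so by a subpath $tyt'$, where $t$ and $t'$ are non-adjacent vertices of its boundary. The graph $K_{3,3}$ has no three disjoint non-edges. In a gadget of type 2, two such subpaths $t_1y_1t_1'$ and $t_2y_2t_2'$ could be replaced by the edges $t_1t_2'$ and $t_2t_1'$.
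\end{proof}

Two vertices are \emph{close} if they are adjacent or both lie in the boundary of one gadget.

\begin{lemma}\label{lem-close}
Let $Y$ be a gadget with boundary $S$.
\begin{itemize}
\item[(a)] If $w\notin N[Y]$ is close to distinct vertices $s,s'$ of one part of $S$, then $w$, $s$, and $s'$ are all roots.
\item[(b)] If $T$ is the boundary of another gadget, then $S\cap T$ is a clique. Moreover, $T$ contains at most three roots, and at most two if $Y$ has type 3.
\end{itemize}
\end{lemma}
\begin{proof}
If $w$ is not a root, use Lemma~\ref{lem-flex}(a). Together with unused vertices of the gadgets that have $w$ in their boundary, $w$ forms a set contradicting (R3). If $w$ is a root and $s$ is not, use Lemma~\ref{lem-flex}(b) with $x=w$. Let $B_s$ consist of $w$, $s$, and the vertices of those gadgets avoided by the five paths. This gives a jump and proves (a). For (b), apply (a) to a vertex of the other gadget, and (R3) to an unused vertex of it.
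\end{proof}

\begin{lemma}\label{lem-nonroot}
If a non-root $z$ is in the boundary of exactly one gadget $Y$, then $z$ has a non-root neighbor outside $N[Y]$.
\end{lemma}
\begin{proof}
Suppose that $Q=N(z)\sm N[Y]$ consists of roots. Take a linkage to $S=N(Y)$. Then $P_z$ is a single edge $q_0z$ with $q_0\in Q$, and this edge is thick by (R2). Every other vertex of $Q$ starts a path, and since there is no jump, this path ends in a non-root neighbor of $z$.

For each part $\Pi$ of $S$ not containing $z$, count the common neighbors of $q_0$ and $z$ on the paths ending in $\Pi$. If $q_0$ is adjacent to no non-root of $\Pi$, each path contributes at most one. Otherwise, $q_0$ has exactly one neighbor $s$ in $\Pi$, by Lemma~\ref{lem-close}(a). The count can then exceed $|\Pi|$ only if all these paths start in vertices of $Q$ adjacent to $q_0$. In that case, let $q$ be the first vertex of $P_s$. Replacing $P_z$ and $P_s$ by the edges $qz$ and $q_0s$ creates a jump.

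So each such part contributes at most $|\Pi|$, and $q_0z$ is thin, a contradiction.
\end{proof}

\begin{lemma}\label{lem-outside}
Let $Y$ be a gadget, and let $uv$ be an edge in its boundary $S$, where $v$ is not a root. Then $u$ and $v$ have a common neighbor outside $N[Y]$.
\end{lemma}
\begin{proof}
Suppose not. Obtain $G^+$ from $G$ by deleting $Y$ and turning $S$ into a clique. Then $\ex(G^+)=\ex(G)$, and $uv$ is thin in $G^+$. Moreover, $G^+/uv$ is a rooted minor of $G$: the gadget supplies all missing edges except one at $u$, and the contraction supplies that one.

For a non-empty set $Z_0$ of non-roots of $G^+$, put $Z=Z_0\cup Y$ if $Z_0$ meets $S$, and $Z=Z_0$ otherwise. The boundary of $Z$ in $G$ equals that of $Z_0$ in $G^+$, so it has at least six vertices. By the minimality of $G$, some such set has at most five neighbors after contracting $uv$. As in Lemma~\ref{lem-witness}, we obtain a fragment $Z\ne Y$ of $G$ with $u,v\in N(Z)$.

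By our assumption, no gadget other than $Y$ has $u$ and $v$ in its boundary. Lemma~\ref{lem-atom} therefore gives $Y^*\subseteq Y\cup S$. This contradicts Lemma~\ref{lem-nonroot} for $v$.
\end{proof}

\section{Degrees of vertices}\label{sec-deg}

Obtain $\hat R$ from $R$ by deleting all gadgets and turning their boundaries into cliques. Write $\hat d$ for degrees in $\hat R$. Deleting a gadget of type 2 or 3 lowers the excess by three or six, respectively, which is the number of non-edges in its boundary. Hence $\ex(\hat R)\le 1$, that is,
\begin{equation}\label{eq-sum}
\sum_{z\in V(\hat R)\sm X^*}\bigl(10-\hat d(z)\bigr)\;\ge\;\sum_{x\in X^*}\hat d(x)-32.
\end{equation}

\begin{lemma}\label{lem-roots}
Every root in the boundary of no gadget has $\hat d\ge 6$, and $\sum_{x\in X^*}\hat d(x)\ge 33$.
\end{lemma}
\begin{proof}
Every root has a non-root neighbor, so (R2) gives the first claim. We can thus assume that some root $x$ in the boundary $S$ of a gadget $Y$ has $\hat d(x)=5$.

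By Lemmas~\ref{lem-close}(b) and~\ref{lem-outside}, a root in $S$ with a non-root neighbor in $S$ has $\hat d\ge6$. So all neighbors of $x$ in $S$ are roots, and there are at least three. We have $S\ne X^*$, as otherwise a component of $R-N[Y]$ would contradict (R3). A non-root of $S$ lies in the part of $x$, so it is adjacent to those three roots. Hence they have $\hat d\ge 6$, while all roots have $\hat d\ge5$.
\end{proof}

\begin{lemma}\label{lem-one}
If a non-root $z$ is in the boundary of exactly one gadget $Y$, then $\hat d(z)\ge10$.
\end{lemma}
\begin{proof}
Let $S=N(Y)$ and $Q=N(z)\sm N[Y]$, and suppose that $|Q|\le4$. By (R2), each vertex of $Q$ has at least five neighbors in $Q\cup(S\cap N(z))$. By Lemma~\ref{lem-nonroot}, $Q$ contains a non-root $q$. Lemma~\ref{lem-close}(a) now shows that $Y$ has type 2, say with parts $\{z,z'\}$, $\{a,a'\}$, $\{b,b'\}$, and that $|Q|=4$. It also shows that every non-root of $Q$ is adjacent to the rest of $Q$, to exactly one of $a,a'$, and to exactly one of $b,b'$. Say $q$ is adjacent to $a$ and $b$. By Lemma~\ref{lem-outside}, $a'$ and $b'$ have neighbors in $Q$.

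Take a linkage to $S$ avoiding $q$. By (R3), only $P_z$, $P_a$, and $P_b$ can meet $Q$. Let $e_s$ be the first vertex of $P_s$ in $Q$, if there is one. We can assume that $P_z$ ends with the edge $e_zz$.
\begin{itemize}
\item Suppose that neither $P_a$ nor $P_b$ meets $Q$. Then $Q\sm\{e_z\}$ is a triangle of unused non-roots. By (R3), all of them are adjacent to $a$ and $b$. They form a $K_6$ with $z,a,b$, a contradiction.
\item Suppose that $P_a$ meets $Q$ and $P_b$ does not; the opposite case is symmetric. Let $r\in Q$ be a neighbor of $a'$, and choose $e\in\{e_z,e_a\}\sm\{r\}$. Continue the path entering at $e$ directly to $z$. Let $B_a$ consist of $a$, the set $Q\sm\{e\}$, and the other path up to its entry into $Q$. Then $ra'$ is a jump.
\item Suppose that both meet $Q$, so $Q=\{q,e_z,e_a,e_b\}$. We could end $P_z$ and $P_a$ by $e_zqa$ and $e_az$ instead. Hence neither $e_z$ nor $e_a$ is adjacent to $a'$, and so $e_b$ is. Symmetrically, $e_z$ is not adjacent to $b'$, so it is adjacent to $a$ and $b$. End the three paths by $e_zb$, $e_bqa$, and $e_az$. Then $e_ba'$ is a jump.\qedhere
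\end{itemize}
\end{proof}

\begin{lemma}\label{lem-many}
If a non-root $z$ is in the boundaries $S$ and $T$ of distinct gadgets $Y$ and $Y'$, then $\hat d(z)\ge10$.
\end{lemma}
\begin{proof}
Suppose that $\hat d(z)\le 9$. Since $\hat d(z)\ge 11-|S\cap T|$, the clique $S\cap T$ has two or three vertices. In this proof, (a) and (b) refer to Lemma~\ref{lem-close}, applied to $Y$ or to $Y'$.

\emph{Case 1: $S\cap T=\{z,a\}$.}
All vertices close to $z$ in $\hat R$ lie in $S\cup T$. By (b), $z$ is in the boundary of no third gadget. By Lemma~\ref{lem-outside}, each neighbor of $z$ in $S\sm T$ is adjacent to a neighbor of $z$ in $T\sm S$, and vice versa.

Suppose that $Y$ has type 3. Each neighbor of $z$ in $T\sm S$ is then close to $a$ and to another vertex in the part of $S$ containing $a$. By (a), $T$ contains three roots, contrary to (b). So both gadgets have type 2. Let the parts of $S$ be $\{z,z'\},\{a,a'\},\{b,b'\}$, and those of $T$ be $\{z,z''\},\{a,a''\},\{p,p'\}$.

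A neighbor of $a''$ in $S\sm T$ is close to $a$, so $a$ and $a''$ are roots by (a). By (b), we can assume that $p$ is not a root. By (a), no non-root of $T\sm S$ is adjacent to $a'$. So we can assume that $p$ is adjacent to $b$, and then it is not adjacent to $b'$. If $p'$ is not a root, then by (a) it is not adjacent to $b$, so it is adjacent to $b'$. Whether or not $p'$ is a root, we can therefore write $\{a'',p'\}=\{x,r\}$, where $x$ is a root and $r$ is adjacent to $b'$.

Take a linkage to $S$ avoiding $p$ and a vertex $y'\in Y'$. By (R3) for $\{p,y'\}$, and since $P_a$ is trivial, only $P_z$ and $P_b$ can meet $Y'\cup(T\sm S)$. One of them starts in $x$; let $P$ be the other. Replace these two paths by
$$B_z=\{x,z\}\qquad\text{and}\qquad B_b=\bigl(V(P)\cup Y'\cup(T\sm S)\cup\{b\}\bigr)\sm\{x,z\}.$$
The set $B_b$ is connected, because $P_z$ enters $z$ from $Y'\cup(T\sm S)$ and $p$ is adjacent to $b$. Then $rb'$ is a jump.

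\emph{Case 2: $S\cap T=\{z,a,b\}$.}
Both gadgets have type 2. Let the parts of $S$ be $\{z,z'\},\{a,a'\},\{b,b'\}$, and those of $T$ be $\{z,z''\},\{a,a''\},\{b,b''\}$. At most one vertex $q$ of $\hat R$ outside $S\cup T$ is close to $z$. By (b), we can assume that $b$ and $b''$ are not both roots. By (a), no vertex of $S\sm T$ is close to $b''$.

By (b), the boundary of a third gadget at $z$ would have to be $\{z,q,a',b',a'',b''\}$. This would make $a'$ close to $b''$, so there is no such gadget. By Lemma~\ref{lem-outside} for the edge $zb''$, the vertex $q$ exists and is adjacent to $z$. By (R2), it is adjacent to at least five of $a,a',a'',b,b',b''$. By (a), it is not adjacent to both $b$ and $b''$. So it is adjacent to $a,a',a''$, and $q,a,a',a''$ are roots. As $S$ contains at most three roots, $q$ is not adjacent to both $b$ and $b'$. Thus it is adjacent to $b'$ and $b''$.

By Lemma~\ref{lem-flex}(b), there is a linkage to $S$ that contains the path $a''z$ and avoids a vertex $y'\in Y'$. Since $q$ is adjacent to $z$ and $b'$, the path starting in $q$ ends in $b'$. By (R3) for $y'$, the vertex $b''$ is unused or lies on $P_b$. Adding $y'$ and $b''$ to $P_b$ makes $qb''$ a jump.
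\end{proof}

\begin{lemma}\label{lem-full}
Let $v$ be a non-root of $\hat R$ with $\hat d(v)\le9$. Then $v$ is in the boundary of no gadget and is adjacent to all roots. Moreover, $L=R[N(v)]$ satisfies the assumptions of Section~\ref{sec-small}, and $X^*$ is bad in $L$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem-one} and~\ref{lem-many}, $v$ is in the boundary of no gadget. By Lemma~\ref{lem-seven} and (R2), $L$ has seven to nine vertices and minimum degree at least five. The set $Z$ of ends of any linkage to $N(v)$ is bad.

Suppose that $Z$ contains a non-root $z$. By (R1) and Menger's theorem, $R-\{v,z\}$ contains a linkage to $N(v)\sm\{z\}$. The augmenting form of Menger's theorem~\cite[Section~3.3]{diestel} states that a non-maximum system of disjoint paths between two sets can be replaced by a larger one whose ends include the original ends. Apply it to the five paths of the first linkage that avoid $z$. We obtain a second bad set containing $Z\sm\{z\}$, contrary to Corollary~\ref{cor-isolated}. Hence $Z=X^*$.
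\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plus}]
By (\ref{eq-sum}) and Lemma~\ref{lem-roots}, some non-root of $\hat R$ has $\hat d\le9$. By Lemma~\ref{lem-full}, it is adjacent to all roots and is in the boundary of no gadget. If there were a gadget, Lemma~\ref{lem-flex}(a) would give a linkage avoiding this vertex, contrary to (R3). So $\hat R=R$, all roots have degree at least six, and (\ref{eq-sum}) becomes
$$\sum_{z\in Y^*}(10-\deg z)\ge 4.$$
Every vertex with a positive term in this sum is adjacent to all roots. Let $v\in Y^*$ have minimum degree, say $6+k$, where $k\in\{1,2,3\}$. Let $F$ be the complement of $R[X^*]$, and note that its maximum degree is at most $k$.

If $k=3$, then at least four non-roots are adjacent to all roots. Some two roots are adjacent. Contracting four of these non-roots to the other four roots gives a rooted $K_6$.

So $k\le2$, and Lemma~\ref{lem-two} applies. If $F=3K_2$, let $W$ consist of two non-roots adjacent to all roots; they exist since each term of the sum is at most three. If $F=2K_3$, then $k=2$, and $v$ and its two non-root neighbors are adjacent to all roots; let $W$ consist of these three vertices.

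In both cases, $W$ can supply all edges of $F$ except any prescribed one. So no component of $R-(X^*\cup W)$ is adjacent to both ends of an edge of $F$. Such a component would thus have at most five neighbors, and hence $Y^*=W$. Since the vertices of $W$ have degree at least $6+k$, the set $W$ is a clique. Therefore $Y^*$ is a gadget, contrary to its choice.
\end{proof}

\end{document}
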